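# The value-1 problem for one-counter Markov decision processes is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether a target in a one-counter Markov decision process can be reached with probability arbitrarily close to 1. This includes limit-sure selective termination, left open when the model was introduced (SODA 2010). The main tool is a structure theorem for linear recurrence inequalities. It also shows that termination of linear constraint loops over the rationals is decidable.

## 1. Results and previous work

A *one-counter MDP* (OC-MDP) has a finite set $Q$ of states. Each state has two finite nonempty sets of actions. Those for a positive counter are rational distributions on $Q\times\{-1,0,1\}$. Those for counter zero are rational distributions on $Q\times\{0,1\}$.

A *configuration* $(q,n)\in Q\times\mathbb N$ has *level* $n$. For a set $C$ of configurations, let $C_n=\{q:(q,n)\in C\}$, and call $C$ *regular* if $(C_n)$ is ultimately periodic. Let $\mathrm{val}(\gamma,C)$ be the supremum, over all strategies, of the probability of visiting $C$ from $\gamma$.

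**Theorem A.** Given an OC-MDP and $F\subseteq Q$, the set
$$W=\{\gamma:\mathrm{val}(\gamma,F\times\{0\})=1\}$$
is regular and computable.

*Selective termination* is the special case of a *stopping* OC-MDP, in which all level-0 configurations are absorbing. Control-state reachability is also covered, by making the target states count down to zero.

**Previous results.** Brázdil, Brožek, Etessami, Kučera and Wojtczak [2] decided value 1 in polynomial time for $F=Q$. For selective termination, they showed that the existence of a strategy winning with probability exactly 1 is PSPACE-hard and in EXPTIME. They also showed that the value can be 1 without any such strategy, and they left the value-1 problem open. To my knowledge it has remained open.

Value 1 is known to be decidable in monotone models, namely for reachability when only the controller changes counters and there are no zero tests [3], and for energy-parity objectives [4]. General threshold problems for OC-MDPs are Positivity-hard [5], though decidable for restricted classes of strategies [6].

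A *linear constraint loop* is a rational system $Ax+Bx'\ge c$, in which some rows may be strict. It *terminates over* $\mathbb Q$ if no infinite sequence of rational vectors satisfies it at every step.

**Theorem B.** Termination of linear constraint loops over $\mathbb Q$ is decidable in every dimension.

**Previous results.** Deterministic loops were settled by Tiwari over $\mathbb R$ [7] and by Braverman over $\mathbb Q$ [8]. The answers over the two fields can differ. General loops over $\mathbb R$ were settled in dimension two in [9], and very recently in all dimensions by Karimov, Ouaknine and Worrell [10]. The rational case is listed as open in [9, 11].

Section 2 also implies the real case, for which I claim no novelty. I know [10] only through its abstract, so its methods may overlap with that section. The new claims are Theorems A and B, and their proofs do not rely on [10].

**Why the transition graph is not enough.** Take states $p$, *good* and *bad*, with target $(\textit{good},0)$ in the stopping model, and let $0<\alpha,\beta<1$.

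- At $p$, the controller either increments the counter or moves to *good* or *bad* with probability $1/2$ each.
- State *good* decrements with probability $\alpha$ and otherwise returns to $p$.
- State *bad* does the same with probability $\beta$.

An attempt from level $n$ wins with probability $\alpha^n/2$ and loses with probability $\beta^n/2$. Otherwise the controller can climb back and retry. So $(p,1)$ has value 1 if $\alpha>\beta$, and value at most $1/2$ otherwise. An algorithm must therefore compare exponential rates.

**The idea.** Chatterjee and Doyen [1] solve mean-payoff parity MDPs by going through the priorities in order of dominance. At each priority they solve a linear program on what remains and remove the part that is won. Their strategies combine behaviours on separated scales, so that the cost of one is negligible against the other.

Our method resembles this scheme, with *exponential growth rates in place of priorities*. At each rate, a linear program finds inequalities that can be made strict. These are then removed, because slower terms cannot disturb them. No theorem of [1] is assumed.

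We use Tarski's decision procedure for the reals, optional stopping, and linear programming duality over ordered fields, including the lemmas of Farkas and Stiemke. Linear programming over $\mathbb R(t)$ goes back to Jeroslow [12].

## 2. Linear recurrence inequalities

Let $L(t)=A+tB$, where $A,B\in\mathbb Q^{m\times d}$ and $d\ge1$. Write $L_j$ for a row and $L_J$ for the submatrix with rows $J$. On sequences, $t$ acts as the shift:
$$(Lx)(n)=Ax(n)+Bx(n+1).$$
A *solution* is a real sequence $x$ with $Lx\ge0$.

A *mode of base* $\mu\in\mathbb C\setminus\{0\}$ is a sequence $\mu^np(n)$, where $p$ is a vector of polynomials of degree less than $d$. A *witness* is a finite sum $\hat x$ of real modes with positive bases such that $L\hat x$ is eventually nonnegative.

Each row $L_j\hat x$ is either identically zero or asymptotic to $cn^k\lambda^n$ with $c>0$. In the second case, row $j$ is *active*. Adding witnesses takes the union of their active rows.

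**Effectivity.** Merge modes with equal bases, and delete each mode that supplies no row's leading term. At most $m$ modes remain, and all leading terms are unchanged. Conditions on leading terms are first-order conditions on the bases and coefficients. So we can decide whether a witness with prescribed active rows exists, and compute one with algebraic data. By comparing terms, we can also compute an index beyond which such an exponential polynomial has constant sign.

**Generating series.** Fix a solution $x$, and put $y=Lx$ and $b=Bx(0)$. The formal series $X=\sum_n x(n)t^{-n-1}$ and $Y=\sum_n y(n)t^{-n-1}$ satisfy
$$LX=Y+b. \tag{1}$$
Thus, if $P$ is a row of rational functions with $PL_J=0$, then
$$P(t)Y_J(t)=-P(t)b_J \tag{2}$$
wherever $P$ is defined and $Y_J$ converges absolutely. Convergence of $X$ is not required.

**Residues.** Call a vector $\hat X$ of rational functions *basic* if it solves a subsystem $L_I\hat X=b_I$ by Cramer's rule, with the free coordinates set to zero. Its poles have order at most $d$. Hence $\xi(n)=\operatorname{Res}_{t=\mu}t^n\hat X(t)$ is a mode, and
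$$(L_j\xi)(n)=\operatorname{Res}_{t=\mu}t^n\bigl(L_j\hat X-b_j\bigr). \tag{3}$$
This vanishes if $L_j\hat X-b_j$ has no pole at $\mu$. If its Laurent expansion begins with $c(t-\mu)^{-k}$, where $k\ge1$, then (3) is asymptotic to $c\binom n{k-1}\mu^{n-k+1}$.

The next lemma is in the spirit of Pringsheim's theorem.

**Lemma 1.** Let $\lambda>0$. Let $P$ be a row of real polynomials, all positive on some interval $(\lambda-\varepsilon,\lambda)$, with $PL_J=0$. Suppose
$$\liminf_{t\downarrow\lambda}\,(t-\lambda)\sum_{j\in J}Y_j(t)=0.$$
Then $Y_J(t)$ is finite for some $t\in(0,\lambda)$.

*Proof.* Write $G_j(w)=Y_j(\lambda/w)=\sum_n a_j(n)w^n$. The coefficients are nonnegative, and the series converges on $[0,1)$. Multiplying (2) by a power of $w$ gives
$$\sum_j(w-1)^{k_j}V_j(w)G_j(w)=R(w), \tag{4}$$
where $R$ and the $V_j$ are polynomials and $V_j(1)>0$. Choose $w_i\uparrow1$ with $(1-w_i)G_j(w_i)\to0$ for all $j$.

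Let $g_{j,r}=\sum_n\binom nr a_j(n)\in[0,\infty]$. Put $H_{j,0}=G_j$ and, as long as $g_{j,r}$ is finite,
$$H_{j,r+1}=\frac{H_{j,r}-g_{j,r}}{w-1}.$$
Checking on monomials shows that $H_{j,r}$ has nonnegative coefficients and increases to $g_{j,r}$ as $w\uparrow1$.

We prove that all $g_{j,r}$ are finite, by induction on $r+k_j$. Suppose this holds whenever $r+k_j<e$. By (4),
$$\Phi=\sum_{k_j\le e}V_jH_{j,e-k_j}+\sum_{k_j>e}(w-1)^{k_j-e}V_jG_j$$
is a polynomial divided by $(w-1)^e$. Along $w_i$, the second sum tends to 0, and so does $(w-1)$ times the first sum. Thus $\Phi$ has no pole at 1, and the first sum is bounded along $w_i$. Its terms are nonnegative near 1, so each $g_{j,e-k_j}$ is finite.

Each $G_j$ therefore has the asymptotic expansion $\sum_r g_{j,r}(w-1)^r$ as $w\uparrow1$. Compare coefficients in (4). For large $e$, the numbers $s(e)=\sum_jg_{j,e-k_j}$ satisfy
$$s(e)\le K\bigl(s(e-1)+\dots+s(e-D)\bigr)$$
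for constants $K$ and $D$. So they grow at most exponentially. By Tonelli's theorem, $G_j(1+\delta)=\sum_rg_{j,r}\delta^r$ is finite for small $\delta>0$. ∎

**Theorem 2.** Let $x$ be a solution and $y=Lx$.

(a) There is a witness in which row $j$ is active whenever $y_j$ is not eventually zero.

(b) If $\liminf_{t\downarrow1}(t-1)\sum_jY_j(t)=0$, all its bases can be taken below 1.

*Proof.* Put $\Lambda=\infty$ for (a) and $\Lambda=1$ for (b). For $0<t<\Lambda$, let $J_t$ be the set of rows that are active in no witness with bases in $[t,\Lambda)$. Choose such a witness $x^t$ whose active rows are exactly those outside $J_t$.

The set $J_t$ increases with $t$, so it changes finitely often. Write $J_{\lambda+}$ and $J_{\lambda-}$ for its one-sided values. We need two observations.

**Layering.** Let $\xi$ be a real mode of base $\lambda\in(0,\Lambda)$ whose rows in $J_{\lambda+}$ are eventually nonnegative. For $t$ slightly above $\lambda$, the sum $x^t+\xi$ is a witness, since $x^t$ dominates on the other rows. Hence $L_j\xi\equiv0$ for every $j\in J_\lambda$.

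**Positive relations.** Suppose $J_t=J\neq\emptyset$ on an open interval, and fix one of its endpoints, possibly $0$ or $\infty$. Then there is a polynomial row $P$ with $PL_J=0$ whose entries are all positive inside the interval near that endpoint.

To see this, order $\mathbb R(t)$ by sign there. If no such $P$ exists, Stiemke's lemma gives $c\in\mathbb R(t)^d$ with $L_Jc\ge0$ and $L_Jc\ne0$. For $\lambda$ in the interval near the endpoint, the mode $\lambda^nc(\lambda)$ contradicts layering.

We now prove, by sweeping $t$ downwards, that
$$Y_j(t)<\infty\qquad\text{for all }t\in(0,\Lambda)\text{ and }j\in J_t. \tag{5}$$
Each step below is vacuous if its set $J$ is empty.

*Step 1: (5) holds near $\Lambda$.* Take a positive relation $P$ for $J=J_{\Lambda-}$. If $\Lambda=1$, apply Lemma 1.

If $\Lambda=\infty$, each $P_j$ has a positive leading coefficient, and $\sum_jP_jy_j=0$ as a sequence. So, for large $n$, the quantity $s(n)=\sum_jy_j(n+\deg P_j)$ is at most a constant times the sum of a fixed number of its preceding values. It therefore grows at most exponentially.

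*Step 2: if (5) holds on $(\lambda,\Lambda)$, where $0<\lambda<\Lambda$, then it holds at $\lambda$.* Let $J=J_{\lambda+}$ and $j\in J$. Order $\mathbb R(t)$ by sign just above $\lambda$, and consider the linear program
$$\text{maximise }L_j\hat X-b_j\quad\text{subject to }L_J\hat X\ge b_J,\quad \hat X\in\mathbb R(t)^d.$$

It is feasible. Otherwise Farkas' lemma gives $P\ge0$ with $PL_J=0$ and $Pb_J>0$, contradicting (2). It is bounded because a positive relation exists.

Let $\varphi$ be the optimum, attained at a basic $\hat X$. Duality gives $P\ge0$ with $P_j\ge1$, $PL_J=0$ and $\varphi=-Pb_J$. By (2), $Y_j(t)\le\varphi(t)$ just above $\lambda$.

Let $k_j\ge0$ be the order of the pole of $\varphi$ at $\lambda$. By (3), the residue mode of $\hat X$ at $\lambda$ has eventually nonnegative rows in $J$. Applying layering, we obtain:

> **(G)** $Y_j(t)=O((t-\lambda)^{-k_j})$ as $t\downarrow\lambda$. If $k_j\ge1$, then $j\notin J_\lambda$, and row $j$ of some witness is asymptotic to $cn^{k_j-1}\lambda^n$ with $c>0$.

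For $j\in J_\lambda$ we thus have $k_j=0$, and monotone convergence gives $Y_j(\lambda)<\infty$.

*Step 3: if (5) holds at $\lambda$, it holds slightly below $\lambda$.* Apply Lemma 1 to a positive relation for $J_{\lambda-}\subseteq J_\lambda$.

By Steps 1–3, the infimum of those $\lambda$ for which (5) holds on $(\lambda,\Lambda)$ is zero. This proves (5).

*Step 4: the rows of $y$ in $J=J_{0+}$ are eventually zero.* Take a positive relation near 0. The lowest term of each $P_j$, of degree $d_j$ say, has a positive coefficient. So $s(n)=\sum_jy_j(n+d_j)$ satisfies
$$s(n)\le K\bigl(s(n+1)+\dots+s(n+D)\bigr)$$
for constants $K,D\ge1$. If some $s(n)$ were positive, iteration would bound a subsequence below by an exponential. This contradicts (5) for small $t$.

Thus $x^t$, for sufficiently small $t$, is the required witness. ∎

Call a witness *convergent* if it is a constant vector plus modes with bases below 1. The effectivity remarks apply to convergent witnesses too, always keeping the constant.

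**Corollary 3.** If the solution $x$ is bounded, the witness in Theorem 2(a) can be chosen convergent. Moreover, every convergent coordinate of $x$ keeps its limit.

*Proof.* Choose $t_i\downarrow1$ such that $(t_i-1)X(t_i)$ converges to a vector $a$. By Abel's theorem, $a$ agrees with every existing coordinate limit. By (1),
$$(t_i-1)Y(t_i)\to L(1)a\ge0.$$
Apply Theorem 2(b) to the subsystem of rows with $L_j(1)a=0$, and add the constant $a$ to the resulting witness. All other rows then have positive limits. ∎

## 3. Shrinking an overapproximation of $W$

Fix an OC-MDP and put $T=F\times\{0\}$. A function $u$ is *superharmonic at* $\gamma$ if $u(\gamma)\ge\mathbb E_{\gamma,a}u$ for every action $a$ at $\gamma$, where the expectation is over the next configuration. The function $\mathrm{val}(\cdot,T)$ is superharmonic everywhere. A minimum of finitely many superharmonic functions is superharmonic.

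Call $C$ *closed* if $\mathrm{val}(\gamma,C)<1$ for all $\gamma\notin C$. We use three facts.

- A closed set containing $T$ contains $W$.
- Intersections of closed sets are closed.
- If $u$ is bounded and superharmonic, then $\{u\ge\theta\}$ is closed. Indeed, if $u(\gamma)<\theta$, optional stopping bounds the probability of reaching this set by $(u(\gamma)-\inf u)/(\theta-\inf u)<1$.

In particular, $W$ is closed.

**Proposition 4.** Given a regular closed set $C\supseteq T$, one can decide whether $C=W$. If $C\ne W$, one can compute a regular closed $C'$ with $T\subseteq C'\subsetneq C$.

The rest of this section proves the proposition. It extends the classical removal of traps in finite MDPs.

### 3.1 Certificates

An action at $\gamma\in C$ is *safe* if all its possible successors lie in $C$. A *safe edge* leads from $\gamma$ to a possible successor under a safe action. A *trap* is a subset of $C\setminus T$ that no safe edge leaves. It may be empty.

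Choose $N\ge1$ and $\pi\ge2$ with $C_{n+\pi}=C_n$ for all $n\ge N-1$. Put
$$h=|Q|\pi,\qquad \Pi=\operatorname{lcm}(1,\dots,h),\qquad M=N+2h.$$
Write $\gamma+k$ for $\gamma$ raised by $k$ levels. Safe edges whose sources have level at least $N$ are invariant under shifts by $\pi$.

A *strand* is a set $\{(q,M+r+k\Pi):k\ge0\}$ with $0\le r<\Pi$. Each strand lies in $C$ or is disjoint from it.

A function $u$ on the levels $\ge M$ is a sequence of vectors $x(k)\in\mathbb R^{d}$, where $d=|Q|\Pi$, with one coordinate per strand. Three consecutive levels lie within two consecutive blocks of $\Pi$ levels. So superharmonicity above level $M$ is a system $Ax(k)+Bx(k+1)\ge0$.

Let $Z$ be a trap whose part at levels $\ge M$ is a union of strands. Let $L^Z$ be the system just described, together with the rows $u\ge0$ on the strands in $C$ and $u\le0$ on the strands in $Z$.

A *certificate* is such a trap $Z$ together with a convergent witness $u$ for $L^Z$, satisfying:

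1. $u$ is eventually positive on every strand in $C\setminus Z$;
2. $Z\ne\emptyset$, or $u$ tends to 0 on some strand in $C$.

There are finitely many candidates for $Z$, and the trap property can be checked by periodicity. By Section 2, we can decide whether a certificate exists and compute one if so.

### 3.2 A certificate yields a smaller closed set

**Lemma 5.** Let $u$ be a bounded function on all configurations. Suppose it is superharmonic above level $M$, and $u(\gamma)\ge\mathbb E_{\gamma,a}u$ for every safe action at every $\gamma\in C$. Then $u|_C$ extends to a bounded function that is superharmonic everywhere.

*Proof.* Let $K\ge\sup|u|$. Let $u_K$ be the optimal expected payoff when play stops on its first visit to $C$ with payoff $u$, and never visiting $C$ pays $-K$. Then $u_K$ is bounded, equals $u$ on $C$, and is superharmonic outside $C$. Also $u_K\le\sup|u|$.

Since $C$ is closed, $u_K(\gamma)\to-\infty$ as $K\to\infty$ for each $\gamma\notin C$. There are finitely many configurations at levels $\le M$. So we can fix $K$ such that, at those levels, $u_K\le u$ and every unsafe action at $\gamma\in C$ satisfies $\mathbb E_{\gamma,a}u_K\le u(\gamma)$.

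From a higher level, $u$ is a bounded supermartingale until play reaches $C$ or level $M$. At that time $u_K\le u$. If that time never comes, the payoff is $-K\le\inf u$. Optional stopping gives $u_K\le u$ everywhere.

For all remaining actions at $\gamma\in C$, we conclude that $\mathbb E_{\gamma,a}u_K\le\mathbb E_{\gamma,a}u\le u(\gamma)$. ∎

Now take a certificate. Shift $u$ by a computable number of blocks, so that its inequalities and condition 1 hold from the first block. Choose a rational $\theta>0$ below all values of $u$ on $C\setminus Z$ at level $M$.

At levels $\ge M$, define $\tilde u=\min(u,\theta)$. At lower levels, define $\tilde u=0$ on $Z$ and $\tilde u=\theta$ elsewhere. Lemma 5 applies to $\tilde u$, for the following reasons.

- It is superharmonic above level $M$.
- It vanishes on $Z$, which safe edges do not leave.
- On $C\setminus Z$ at levels $\le M$, it equals its upper bound $\theta$.

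Hence $C'=\{\gamma\in C:\tilde u(\gamma)\ge\theta\}$ is an intersection of two closed sets. It contains $T$, and it is a proper subset of $C$ by condition 2. It is regular and computable, because the sign of $u-\theta$ on each strand stabilises at a computable index. In particular, $C\ne W$.

### 3.3 If $C\ne W$, a certificate exists

**Pumping.** Consider a safe path from $\gamma$ to $\eta$ that stays at levels $\ge N$.

- **(Up)** If $\eta$ is at least $h$ levels above $\gamma$, then $\gamma$ reaches $\eta+k\Pi$ by a safe path for every $k\ge0$.
- **(Down)** If $\eta$ is at least $h$ levels below $\gamma$, then $\gamma+k\Pi$ reaches $\eta$ by a safe path for every $k\ge0$.

Indeed, among the first visits to $h+1$ consecutive levels, two have the same state and the same level modulo $\pi$. The level change between them is a multiple of $\pi$ that divides $\Pi$. Repeat this segment, shifting the suffix upwards for (Up) and the prefix upwards for (Down). Every edge used is an upward shift of an original edge by a multiple of $\pi$.

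Assume $C\ne W$. Put
$$c=\inf_{\gamma\in C}\mathrm{val}(\gamma,T)<1,\qquad u=\mathrm{val}(\cdot,T)-c.$$
Then $u$ is bounded, superharmonic, and nonnegative on $C$. Consequently $Z^*=\{\gamma\in C:u(\gamma)=0\}$ is a trap.

**Case 1: there is a nonempty finite trap.** Take a bottom strongly connected component $Z$ of it, which is again a trap. While its lowest level is at least $N+\pi$, shift it down by $\pi$.

Now $Z$ lies below level $M$. Otherwise it would contain a path from level $N+\pi$ to level $M$ that stays at levels $\ge N+\pi$, and (Up) would make $Z$ infinite. So $Z$ and the constant function 1 form a certificate.

**Case 2: there is no nonempty finite trap, and $Z^*\ne\emptyset$.** Let $Z_\infty$ be the union of the strands that lie in $Z^*$ from some point on. A point of $Z^*$ reaches infinitely many configurations by safe paths, so (Up) gives $Z_\infty\ne\emptyset$.

Let $Z$ be the set reachable from $Z_\infty$ by safe paths. We claim that $Z$ avoids $T$ and agrees with $Z_\infty$ at levels $\ge M$. Consider a safe path from $\gamma\in Z_\infty$ to $\eta$.

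- Suppose it never visits level $N$. Then $\eta\notin T$. Shifting the path shows that $\eta+k\Pi\in Z^*$ for all large $k$.
- Suppose it visits level $N$. By (Down), its first configuration at that level is reachable from every $\gamma+k\Pi$, and so lies in $Z^*$. The rest of the path lies in $Z^*$ too, so $\eta\notin T$. If $\eta$ has level $\ge M$, apply (Up) after the last visit to level $N$. This gives $\eta+k\Pi\in Z^*$ for all $k$.

The claim follows. From a sufficiently high block on, $u$ is a bounded solution of $L^Z$. It is positive infinitely often on each strand in $C\setminus Z$. Corollary 3 gives a certificate.

**Case 3: there is no nonempty finite trap, and $Z^*=\emptyset$.** Here $u>0$ on $C$, with infimum zero. Call a strand in $C$ *small* if $u$ has lower limit zero on it. At least one strand is small.

Let $p$ be the least positive transition probability. Every safe edge $\gamma\to\eta$ satisfies
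$$u(\eta)\le u(\gamma)/p. \tag{6}$$
Safe edges from levels above $M$ induce a finite graph on strands. By (6), successors of small strands are small. Take a bottom strongly connected component of small strands, and let $U$ be its union.

*Claim.* For each $\varepsilon>0$, every sufficiently high level contains a point of $U$ with $u<\varepsilon$.

Choose $\gamma\in U$ with $u(\gamma)$ smaller than $\varepsilon$ and than all values of $u$ on $C$ at levels $\le M$. Let $R$ be the set reachable from $\gamma$ by safe paths along which $u\le u(\gamma)$. These paths stay above level $M$, so $R\subseteq U$.

Suppose $R$ is finite, and let $\eta$ minimise $u$ on $R$. No safe successor of $\eta$ has a smaller value, since it would belong to $R$. By superharmonicity, all safe successors have the same value as $\eta$. So the minimisers form a nonempty finite trap, a contradiction.

Thus $R$ is infinite. Since steps change the level by at most one, $R$ meets every level above $\gamma$. This proves the claim.

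Fix a strand $z\subseteq U$, and write $u_z(k)$ for the value at its $k$-th point. Every high point of $U$ reaches $z$ in at most $d=|Q|\Pi$ safe steps. The claim and (6) give
$$\min_{|i|\le|Q|}u_z(k+i)\longrightarrow0\qquad(k\to\infty).$$
Hence
$$u'(\gamma)=\min_{0\le i\le2|Q|}u(\gamma+i\Pi)$$
is a bounded solution of $L^\emptyset$. It is positive on all strands in $C$ and tends to zero on $z$. Corollary 3 gives a certificate with $Z=\emptyset$.

This proves Proposition 4. ∎

## 4. Proof of Theorem A

Repeating Proposition 4 need not terminate. We accelerate it by reusing each removal at all levels.

### 4.1 Stopping OC-MDPs

Write $C^{\downarrow n}=\{(q,k):k\ge0,\ (q,k+n)\in C\}$. In a stopping OC-MDP, this operation preserves closedness, as does deleting level-0 configurations. Both facts follow directly from the definition.

For a monotone map $\rho:2^Q\to2^Q$, define the regular set
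$$C^\rho(S)=\bigcup_{n\ge0}\rho^n(S)\times\{n\}.$$
We maintain the invariant that $C^\rho(S)$ is closed for every $S$. It holds for the constant map $\rho\equiv Q$.

Apply Proposition 4 to $C=C^\rho(F)$. If $C=W$, stop. Otherwise take the resulting $C'$ and replace $\rho$ by
$$\rho'(S)=\rho(S)\cap\bigcap_{k:\,S\subseteq C'_k}C'_{k+1}.$$
This map is computable and monotone.

We have $C'_0=C_0=F$. If $n+1$ is the first level where $C'$ and $C$ differ, then $\rho'(C_n)\subsetneq\rho(C_n)$. So there are at most $|Q|2^{|Q|}$ replacements.

To check the invariant, let $D=C^{\rho'}(S)$. We show by induction on the level that $\mathrm{val}(\gamma,D)<1$ for $\gamma\notin D$. Level 0 is immediate.

Let $\gamma=(q,n+1)\notin D$. There is a closed set $E$ with
$$E_0=D_n,\qquad D^{\downarrow n}\subseteq E,\qquad(q,1)\notin E.$$
If $q\notin\rho(D_n)$, take $E=C^\rho(D_n)$. Otherwise choose $k$ with $D_n\subseteq C'_k$ and $q\notin C'_{k+1}$, and take $(C')^{\downarrow k}$ with its level 0 reduced to $D_n$.

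Since $E$ is closed, there is $\delta>0$ with the following property. Under every strategy, with probability at least $\delta$, play from $\gamma$ avoids $D$ up to and including its first visit to level $n$, or forever if there is no such visit.

By induction and finiteness of $Q$, play from any level-$n$ configuration outside $D$ avoids $D$ forever with probability at least some $\delta'\in(0,1]$. Hence $\mathrm{val}(\gamma,D)\le1-\delta\delta'$, as required.

### 4.2 General OC-MDPs

Let $W^\circ(S)$ be the value-1 set for $S\times\{0\}$ after making level 0 absorbing. We have just shown that it is regular and computable.

Suppose $C$ is closed in the original OC-MDP. Then $D=W^\circ(C_0)$ is contained in $C$, and it is also closed in the original OC-MDP. Indeed, level-0 configurations outside $D$ are outside $C$. For higher configurations, use the closedness of $D$ in the stopping model and the same $\delta\delta'$ argument.

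Start with $C=Q\times\mathbb N$. Replace $C$ by $W^\circ(C_0)$ and apply Proposition 4. If it returns $C'$, then $C'_0\subsetneq C_0$, since otherwise $C'\supseteq W^\circ(C_0)=C$. Repeat with $C'$. After at most $|Q|$ repetitions we obtain $W$. ∎

## 5. Proof of Theorem B

Homogenise the loop with a new variable $\tau$ and the constraints $\tau'=\tau>0$. It becomes a system $L$ with some rows marked strict. A *run* is a solution whose marked rows are always positive. We must decide whether a rational run exists.

As in Braverman's treatment of deterministic loops [8], we repeatedly restrict to a rational subspace. The main task is to compute the right subspace for a nondeterministic loop.

Call a complex mode $\xi$ *dominated* if some witness $\hat x$ satisfies $|L_j\xi(n)|=O(L_j\hat x(n))$ for every $j$. Dominated modes are closed under shifts and complex scalar multiples. Let $E\subseteq\mathbb R^d$ be the span of the vectors $\operatorname{Re}\xi(0)$, over all dominated $\xi$.

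**Lemma 6.**

1. A basis of $E\cap\mathbb Q^d$ is computable.
2. $E\subseteq\operatorname{span}\{x(1):x\text{ is a solution}\}$.
3. Every solution eventually stays in $E$.

*Proof.* (1) Domination is a first-order condition. It compares the modulus of a base and a degree with each leading term of a witness having at most $m$ modes. So $E^\perp$ is effectively semialgebraic, and we can compute a basis of it with algebraic entries. Expanding these entries in a rational basis of their number field gives rational equations for $E\cap\mathbb Q^d$.

(2) If $\hat x$ dominates $\xi$, then $K\hat x\pm\operatorname{Re}\xi$ eventually satisfy the inequalities, for large $K$. So $\operatorname{Re}\xi(n)$ lies in the stated span for all large $n$. This sequence satisfies a real linear recurrence with nonzero constant coefficient, so the same holds at $n=0$.

(3) Use the notation of Theorem 2 with $\Lambda=\infty$, and put $J^0=J_{0+}$. By Step 4, after dropping a prefix of the solution $x$ we may assume $y_{J^0}\equiv0$. Let $\ell$ be a real row annihilating $E$. It then annihilates every dominated mode. We show that $\ell x(n)$ is eventually zero.

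First, $\ell=RL_{J^0}$ for some row $R$ of rational functions. Otherwise there would be a polynomial vector $c$ with $L_{J^0}c=0$ and $\ell c\ne0$. For small $\mu>0$, the mode $\mu^nc(\mu)$ would be dominated but not annihilated by $\ell$.

By (1), the formal series $\ell X$ therefore equals the rational function $f=Rb_{J^0}$. It suffices to show that $f$ has no nonzero pole, since it is then a Laurent polynomial.

Fix $\mu\in\mathbb C\setminus\{0\}$. Put $\lambda=|\mu|$ and $J=J_{\lambda+}$, and take the exponents $k_j$ from (G). Let $\mathcal O\subset\mathbb C(t)$ be the ring of functions with no pole at $\mu$. In the vector space
$$V=\mathbb C(t)^J/L_J\mathbb C(t)^d,$$
let $\mathcal M$ be the $\mathcal O$-module generated by the classes of $(t-\mu)^{-k_j}e_j$ for $j\in J\setminus J^0$. Here $e_j$ is a unit vector.

Choose a minimal generating subset, indexed by $I$. It is linearly independent over $\mathbb C(t)$: dividing a dependence by a coefficient of least order at $\mu$ would make one generator redundant.

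We claim that the class of $b_J$ lies in $\mathcal M$. If not, extend these generators to a basis of $V$. A suitably scaled coordinate functional then maps $\mathcal M$ into $\mathcal O$ and maps $b_J$ outside $\mathcal O$. This gives a row $P$ such that:

- $PL_J=0$;
- $P_j(t)=O(|t-\mu|^{k_j})$ for $j\in J\setminus J^0$;
- $Pb_J$ has a pole at $\mu$.

But along $t=\mu(1+s)$ with $s\downarrow0$, statement (G) gives $|Y_j(t)|\le Y_j(|t|)=O(s^{-k_j})$. Since $Y_{J^0}=0$, identity (2) makes $Pb_J$ bounded there. This contradiction proves the claim.

Hence there is $\hat X$ such that $L_J\hat X-b_J$ is supported on $I$, with pole orders at $\mu$ at most $k_j$. By the independence of the generators, all solutions of $L_{J\setminus I}\hat X=b_{J\setminus I}$ have the same image under $L_J$. So we may take $\hat X$ basic.

Let $\xi$ be its residue mode at $\mu$. By (3) and (G), its rows in $J$ are dominated by witnesses. Its other rows are dominated by $x^t$ for $t$ slightly above $\lambda$. Summing these witnesses shows that $\xi$ is dominated, so $\ell\xi=0$.

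Finally, $\ell\hat X=RL_{J^0}\hat X=f$. Thus $\operatorname{Res}_{\mu}t^nf(t)=0$ for every $n$, and $f$ has no pole at $\mu$. ∎

**Lemma 7.** If $E=\mathbb R^d$, a rational run exists exactly when the one-step constraints, including the strict ones, are satisfiable.

*Proof.* Necessity is clear. For sufficiency, let
$$\mathcal P=\{(x,x'):Ax+Bx'\ge0\},$$
and let $\mathcal N$ be the convex cone of initial vectors of solutions. By satisfiability, all marked rows are positive on the relative interior $\operatorname{ri}\mathcal P$.

The cone $\mathcal P\cap(\mathbb R^d\times\mathcal N)$ has first projection $\mathcal N$. Its second projection lies in $\mathcal N$ and is full-dimensional by Lemma 6(2). So the open set $\mathbb R^d\times\operatorname{int}\mathcal N$ meets $\mathcal P$, and hence meets $\operatorname{ri}\mathcal P$.

Relative interiors of convex sets commute with linear maps, and with finite intersections when the relative interiors meet [13, Theorems 6.5 and 6.6]. Therefore every $x\in\operatorname{int}\mathcal N$ has a successor $x'\in\operatorname{int}\mathcal N$ with $(x,x')\in\operatorname{ri}\mathcal P$.

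For rational $x$, these successors form a nonempty relatively open subset of the rational affine space $\{x':(x,x')\in\operatorname{span}\mathcal P\}$. So one of them is rational. Start at a rational point of $\operatorname{int}\mathcal N$ and iterate. ∎

**The algorithm.** Compute $E\cap\mathbb Q^d$. If it is all of $\mathbb Q^d$, apply Lemma 7.

Otherwise, Lemma 6(3) shows that every rational run has a tail in this proper subspace. Substitute a rational parametrisation of the subspace into the loop. The new loop has fewer variables, and it has a rational run exactly when the old one does. Recurse. In dimension zero, a run exists exactly when no row is marked strict. This proves Theorem B. ∎

**What is not settled.** I do not claim tight complexity bounds. In particular, the period $\Pi$ in Section 3 can be doubly exponential in $|Q|$. The proofs do not address general probability thresholds for OC-MDPs or loop termination over $\mathbb Z$.
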